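\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof that Forest Augmentation\\ Has a Better-Than-2 Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the Forest Augmentation Problem (FAP) one has to make a forest
$2$-edge-connected by adding as few edges as possible from a given set of links.
Grandoni, Jabal Ameli and Traub [STOC'22] gave the first approximation factor
below $2$ for FAP, namely $1.9973$. Their proof rests on the relative greedy
algorithm for weighted tree augmentation, a reduction from forests to paths, and
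a credit analysis of an algorithm for paths.

We prove their theorem without these three tools. Our algorithm is a single local
search, run from two starting points, and it never removes a link that it has
bought. The only results used as black boxes are the classical algorithms for
maximum matching and for two disjoint arborescences of minimum weight. A short
additional calculation gives the factor $1.995$, slightly below the $1.9955$ of
Hommelsheim.
\end{abstract}

\section{Introduction}

A network survives the loss of any one edge exactly when it is
$2$-edge-connected. The Forest Augmentation Problem (FAP) asks how to reach this
state with the fewest new edges. The input is a forest $(V,F)$ and a set $L$ of
further edges, called \emph{links}. The task is to find a smallest $S\subseteq L$
for which $(V,F\cup S)$ is $2$-edge-connected. An arbitrary initial graph reduces
to a forest by contraction of its $2$-edge-connected components.

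The factor $2$ follows from general methods \cite{KV94,J01}. It remained the best
known until Grandoni, Jabal Ameli and Traub proved the following.

\begin{theorem}[\cite{GJT22}]\label{thm:main}
FAP can be approximated within a factor of $1.9973$ in deterministic polynomial
time.
\end{theorem}

The proof in \cite{GJT22} uses two unrelated algorithms. For forests with few
components it calls the weighted tree augmentation algorithm of \cite{TZ21}, which
in turn needs a decomposition theorem and a dynamic program. For forests with many
components it passes to a union of paths, covers bridges along alternating trails,
and glues the resulting pieces. A system of credits pays for the last two steps.

We give a self-contained proof in which both cases come from one fact: once a
$2$-edge-connected subgraph has been bought, the directed solution behind the
classical $2$-approximation needs at most two arcs with their heads in it. The
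rest is elementary counting on trees and cycles. Section~\ref{sec:overview}
explains the plan. In Appendix~\ref{sec:better} the same lemmas yield the factor
$1.995$.

The algorithm enumerates link sets of a very large constant size, so its running
time is polynomial but not practical. We do not recover the stronger guarantee,
close to $7/4$, that \cite{GJT22} obtains when the optimum nearly equals the number
of components.

\subsection{Previous and Related Work}

The best earlier factor for FAP that we know of is Hommelsheim's $1.9955$
\cite{H25}. He strengthens the algorithm for paths by a reduction to structured
instances, a new relaxation and a factor-revealing LP, and combines it with results
of \cite{GJT22}. More is known for special forests. If the forest is a spanning
tree, the factor $1.393$ is achieved in \cite{CTZ21}. If it is a matching, there is
a simple LP-based algorithm with a factor below $2$ \cite{BDS22}, and a recent
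$3/2$-approximation \cite{AM26}. Hommelsheim and Kollenberg \cite{HK26} beat the
factor $2$ for $2$-edge-connected spanning subgraphs with positive costs of bounded
ratio. This does not cover FAP, whose forest edges cost zero.

Several ideas below come from earlier work. The directed relaxation is that of
Khuller and Vishkin \cite{KV94}. From \cite{GJT22} we take the division into few
and many components, the choice of a spanning tree inside the directed solution,
and the matching between leaves of different components. Our lower bound on this
matching is a version of theirs. Trading parts of a $2$-approximate solution for
cheaper pieces is the relative greedy method of Zelikovsky \cite{Z96}, which was
applied to tree augmentation in \cite{CN13,TZ21} and turned into a local search
with a potential in \cite{TZ22}. With general weights, pieces of constant size are
not enough \cite{TZ21}; we rely on all links having the same cost. Finally, the
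argument with four subtrees in Lemma~\ref{lem:split} is the usual proof that
intersection graphs of subtrees are chordal \cite{G74}. It is also well known that
tree-like graphs have no long cycles without shortcuts, see e.g.\ \cite{BS24}.

\section{Preliminaries}

\subsection{Notation}

An \emph{edge} is an element of $F\cup L$. We allow parallel edges, and two
parallel edges form a cycle. We assume that $G=(V,F\cup L)$ is $2$-edge-connected,
and we fix an optimal solution $\OPT$, of size $\opt$, and a root $r\in V$. Let
\[
n:=\text{the number of components of $(V,F)$ that do not contain $r$},
\qquad \mu:=\opt-n .
\]
A spanning tree of $G$ that contains $F$ has exactly $n$ links. Hence $\mu\ge0$ is
the number of edges of $(V,F\cup\OPT)$ outside any one of its spanning trees. For a
spanning tree $T$ and an edge $e$, we write $T[e]$ for the path in $T$ between the
ends of $e$.

We use the constants
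\[
t:=10^5,\qquad \eps:=1/t,\qquad s:=32t^2,\qquad q:=3st,\qquad k:=3q .
\]
Instances with $\opt<t$ can be solved by enumeration, so we assume $\opt\ge t$.

\subsection{The Directed 2-Approximation}

For an edge set $X$, let $\vec X$ consist of both orientations of every edge of
$X$.

\begin{definition}[completion]
A \emph{completion} of $K\subseteq L$ is a set $D\subseteq\vec L$ such that every
nonempty $R\subseteq V\setminus\{r\}$ is entered by at least two arcs of
$\vec F\cup\vec K\cup D$. The minimum size of a completion of $K$ is denoted by
$f(K)$.
\end{definition}

The following problem can be solved in deterministic polynomial time
\cite[Corollary~53.1c and Theorem~53.10]{S03}: in a digraph with nonnegative arc
weights and a root, find a minimum-weight arc set that enters every nonempty vertex
set avoiding the root at least twice. With weight $0$ on $\vec F\cup\vec K$ and
weight $1$ elsewhere, this gives a minimum completion $D$ of $K$.

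Two arcs entering the same set come from different edges. So $K$ and the links
underlying $D$ form a feasible solution, of size at most $|K|+f(K)$. Moreover,
$f(\emptyset)\le2\,\opt$, because the two orientations of the links of $\OPT$ form
a completion of $\emptyset$. This is the $2$-approximation of \cite{KV94}.
Throughout, $D_0$ is a fixed minimum completion of $\emptyset$.

\begin{lemma}\label{lem:two}
Let $D$ be an inclusionwise minimal completion of $K$, and let $Z$ be a
$2$-edge-connected subgraph of $(V,F\cup K)$. Then at most two arcs of $D$ have
their head in $Z$.
\end{lemma}
\begin{proof}
Let $d(R)$ count the arcs of $\vec F\cup\vec K\cup D$ entering $R$. Call a nonempty
$R\subseteq V\setminus\{r\}$ \emph{tight} if $d(R)=2$. If two tight sets $R,R'$
meet, then $R\cap R'$ is tight, because
$d(R\cap R')+d(R\cup R')\le d(R)+d(R')=4$.

Let $a\in D$ have its head in $Z$. By minimality, $a\notin\vec K$ and $a$ enters a
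tight set $R_a$. This set contains all vertices of $Z$, since otherwise $Z$ would
provide two more entering arcs. Therefore the intersection of all the sets $R_a$ is
tight, and every such arc $a$ enters it.
\end{proof}

\section{Overview of the Approach}\label{sec:overview}

We keep a growing set $K$ of \emph{bought} links. For a parameter $\alpha\in[1,2]$,
its potential is
\[
\Phi_\alpha(K):=\alpha|K|+f(K).
\]
\begin{quote}
\textbf{Local search.} While some $A\subseteq L\setminus K$ with $|A|\le k$
satisfies $\Phi_\alpha(K\cup A)<\Phi_\alpha(K)$, replace $K$ by $K\cup A$.
\end{quote}
We call $K$ \emph{$\alpha$-stable} if there is no such $A$. The search reaches an
$\alpha$-stable set in at most $|L|$ steps, each of which takes polynomial time.
The next two lemmas provide its starting points. The first is useful when $n$ is
small and the second when $\mu$ is small.

\begin{lemma}\label{lem:few}
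One can compute in polynomial time a set $K_1\subseteq L$ such that, for all
$\alpha\in[1,2]$,
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\Phi_\alpha(K_1)\le 2\,\opt+(\alpha-1)\,n$;
\item every $\alpha$-stable $K\supseteq K_1$ has $f(K)\le(\alpha+4\eps)\,\opt$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:many}
One can compute in polynomial time a set $K_2\subseteq L$ such that, for all
$\alpha\in[1,2]$,
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\Phi_\alpha(K_2)\le(2+4\eps)\,\opt+(\alpha-1)(n/2+2\mu)$;
\item every $\alpha$-stable $K\supseteq K_2$ has
$f(K)\le(\alpha+4\eps)\,\opt+2\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the local search with $\alpha=1.05$ from $K_1$ and from $K_2$. Add the links of
a minimum completion to each result, and return the smaller solution. Put $x_1:=n$
and $x_2:=n/2+4\mu$. The potential never increases, so the set $K$ reached from
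$K_i$ satisfies
\[
\alpha\big(|K|+f(K)\big)=\Phi_\alpha(K)+(\alpha-1)f(K)
\le(2+4\eps)\,\opt+(\alpha-1)\big(x_i+(\alpha+4\eps)\,\opt\big).
\]
Furthermore,
\begin{equation}\label{eq:balance}
\min\{x_1,x_2\}\le\tfrac79x_1+\tfrac29x_2=\tfrac89(n+\mu)=\tfrac89\,\opt .
\end{equation}
The approximation factor is therefore at most
$\frac89+\frac{10}{9\alpha}+(\alpha-1)+4\eps<1.9972$.
\end{proof}

\subsection{The Idea for Few Components}

By Lemma~\ref{lem:two}, buying a $2$-edge-connected subgraph saves all but two of
the arcs with their heads in it. Buying $\OPT$ would thus save the whole completion
up to two arcs, but this step is too large for the local search. We let $K_1$
extend $F$ to a spanning tree. Then each link of $\OPT\setminus K_1$ closes a cycle
on its own. We divide these cycles into connected groups of large constant size.
Each group is an admissible step, and the loss of two arcs per group is negligible.

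\subsection{The Idea for Many Components}

Each link of $K_1$ is only guaranteed to save one arc, which is too little when $n$
is close to $\opt$. In that case a matching gives a spanning tree in which about
half of the links save two arcs, provided they are bought as part of a long cycle.
So we buy long fundamental cycles of this tree as long as there are any.
Afterwards the graph resembles a tree so closely that every cycle can be cut into
short cycles at almost no cost, and the grouping argument applies again.

\section{Forests with Few Connected Components}\label{sec:few}

Given $K\subseteq L$, give \emph{length} $1$ to the links outside $K$ and length
$0$ to all other edges. We write $\lambda(Z)$ for the length of a subgraph or walk
$Z$, where a walk counts its edges with multiplicity. We also fix a minimum
completion of $K$, and let $h(Z)$ be the number of its arcs whose head is a vertex
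of $Z$. The next lemma is the only place where stability is used.

\begin{lemma}\label{lem:group}
Let $K$ be $\alpha$-stable. Consider a family of cycles of $G$, each of length at
most $s$, whose lengths sum to $\ell$. If their union $U$ is connected, then
$h(U)\le(\alpha+\eps)\ell+2$.
\end{lemma}
\begin{proof}
Suppose first that $\ell\le k$, and let $A$ be the set of links of $U$ outside $K$.
A connected union of cycles is $2$-edge-connected. Reduce the fixed completion of
$K$ to a minimal completion of $K\cup A$. By Lemma~\ref{lem:two}, this gives
$f(K\cup A)\le f(K)-h(U)+2$. Since $|A|\le\ell\le k$, stability implies
\begin{equation}\label{eq:small}
h(U)\le\alpha\ell+2 .
\end{equation}

For $\ell>k$ we use induction on the number of cycles. Call two cycles adjacent if
they share a vertex, and take a rooted spanning tree of this connected graph on the
cycles. Let $C$ be a deepest node whose proper descendants have total length at
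least $q$. It exists because the root has this property. The subtree of each child
of $C$ has total length less than $q+s$. Collect such subtrees one at a time until
their total length $\ell'$ is at least $q$. Then $\ell'<2q+s$.

The collected cycles together with $C$ have a connected union and total length at
most $\ell'+s\le k$, so \eqref{eq:small} applies to them. The cycles that were not
collected, $C$ among them, also have a connected union, so the induction hypothesis
applies to them. As $\alpha s+2\le3s=\eps q\le\eps\ell'$, we get
\[
h(U)\le\big(\alpha(\ell'+s)+2\big)+\big((\alpha+\eps)(\ell-\ell')+2\big)
\le(\alpha+\eps)\ell+2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
The links underlying $D_0$ form a feasible solution. Among them choose a set $K_1$
of $n$ links such that $T=F\cup K_1$ is a spanning tree. Then
$D_0\setminus\vec K_1$ is a completion of $K_1$ with at most $2\,\opt-n$ arcs, which
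proves~(i).

For (ii), consider the cycles $T[e]+e$ with $e\in\OPT\setminus K_1$. Each has length
at most $1$. Every edge $g$ of $T$ lies on one of them, because $F\cup\OPT$ contains
an edge other than $g$ between the two components of $T-g$. Their union $U$ is thus
connected and spanning. Lemma~\ref{lem:group} and $\opt\ge1/\eps$ give
$f(K)=h(U)\le(\alpha+\eps)\,\opt+2\le(\alpha+4\eps)\,\opt$.
\end{proof}

\section{Forests with Many Connected Components}\label{sec:many}

We now prove Lemma~\ref{lem:many}. We construct a spanning tree, obtain $K_2$ from
its long fundamental cycles, and then bound $f$ on the stable supersets of $K_2$.

\subsection{A Spanning Tree from a Matching}

\begin{lemma}\label{lem:tree}
One can compute in polynomial time a spanning tree $T\supseteq F$ of $G$ and assign
one or two arcs of $D_0$ to each link of $T$, so that
\begin{itemize}[itemsep=0pt]
\item no arc is assigned twice, and the head of an assigned arc is an end of the
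link it is assigned to;
\item at most $n/2+2\mu$ links receive only one arc.
\end{itemize}
\end{lemma}
\begin{proof}
For each of the $n$ components of $(V,F)$ that avoid $r$ we select two arcs of
$D_0$, its \emph{ports}. If the component is a single vertex, we take two arcs
entering this vertex. Otherwise we choose two leaves and take one arc entering
each. These arcs exist by the definition of a completion, applied to singletons.
Call two ports of different components adjacent if a link joins their heads, and
let $M$ be a maximum matching in this graph on the $2n$ ports.

We claim that $|M|\ge n-2\mu$. Let every port pick a link of $\OPT$ at its head,
where two ports with the same head pick different links. This is possible since all
degrees in $(V,F\cup\OPT)$ are at least $2$. A link is picked at most once at each
end, so at least $2n-\opt=n-\mu$ links are picked twice. At most $\mu$ links of
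$\OPT$ have both ends in one component. The other links that are picked twice define
a matching of the ports, which proves the claim.

Viewed as a multigraph on the $n$ components, $M$ has no loops and has maximum
degree at most $2$. It therefore splits the components into \emph{clusters}, each of
which is a cycle or a path (possibly a single component). The number of paths is
$n-|M|\le2\mu$. Every vertex is reachable from $r$ in $\vec F\cup D_0$. Hence, after
we contract each cluster and the component of $r$, the set $D_0$ contains a spanning
arborescence rooted at the latter. This arborescence has one \emph{entry arc} for
each cluster.

From each cycle cluster delete one edge of $M$. If the entry arc of the cluster is a
port, delete the edge at this port; otherwise delete any edge. Let $T$ consist of
$F$, the links underlying the entry arcs, and, for each remaining edge of $M$, a
link joining the heads of its two ports. This is a spanning tree. Assign each entry
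arc to its own link. To the link of a remaining edge of $M$ assign those of its two
ports that are not entry arcs. At most one of the two is an entry arc, as both
belong to the same cluster.

Consider a cluster with $j$ components, together with the link of its entry arc. If
the cluster is a cycle, only this link receives a single arc, and $1\le j/2$. If it
is a path, at most $\min\{j,2\}\le j/2+1$ links do. Summing over all clusters gives
at most $n/2+2\mu$.
\end{proof}

\subsection{Buying the Long Cycles}

Let $T$ be the tree of Lemma~\ref{lem:tree}. Start with $K_2=\emptyset$. While there
is a link $e\notin T$ such that $T[e]$ has more than $t$ links outside $K_2$, add
all links of the cycle $T[e]+e$ to $K_2$.

\begin{proof}[Proof of Lemma~\ref{lem:many}(i)]
Each round buys more than $t$ new links of $T$, so the number $j$ of rounds is at
most $n/t\le\eps\,\opt$. Let $p:=|K_2\cap T|$, and let $p_1\le p$ of these links
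have only one assigned arc. Then $|K_2|\le p+j$, and at least $2p-p_1$ arcs of $D_0$
have their heads on the $j$ bought cycles. Reduce $D_0$ to a minimal completion of
$K_2$. By Lemma~\ref{lem:two}, at most $2j$ of these arcs remain. Using
$\alpha\le2$ and $p\ge p_1$, we obtain
\[
\Phi_\alpha(K_2)\le\alpha(p+j)+2\,\opt-(2p-p_1)+2j\le2\,\opt+4j+(\alpha-1)p_1 .
\]
Finally, $p_1\le n/2+2\mu$ by Lemma~\ref{lem:tree}.
\end{proof}

\subsection{Cutting Cycles into Short Ones}

For every $K\supseteq K_2$, the stopping rule above guarantees
\begin{equation}\label{eq:treelike}
\lambda(T[e])\le t\qquad\text{for every edge $e$ of $G$.}
\end{equation}
This lets us apply Lemma~\ref{lem:group} to cycles of any length.

\begin{lemma}\label{lem:split}
If $K\supseteq K_2$ is $\alpha$-stable, then $h(C)\le(\alpha+4\eps)\lambda(C)+2$ for
every cycle $C$ of $G$.
\end{lemma}
\begin{proof}
We first show how to \emph{split} a closed walk $W$ with $\lambda(W)>s$. Divide $W$
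into four consecutive walks $W_1,\dots,W_4$, each of length at least $s/4$. Let $T_i$
be the union of the paths $T[e]$ over the edges $e$ of $W_i$. This is a subtree of
$T$ containing all vertices of $W_i$. If $T_1$ and $T_3$ are vertex-disjoint, some
edge of $T$ separates them. This edge then lies in both $T_2$ and $T_4$, since each
of these meets $T_1$ and $T_3$. By symmetry we may therefore assume that $T_1$ and
$T_3$ share a vertex.

By \eqref{eq:treelike}, there is then a path $P$ of length at most $2t$ from a vertex
of $W_1$ to a vertex of $W_3$. Cut $W$ at these two places, and close each of the two
parts with a copy of $P$. One new closed walk contains $W_2$ and the other contains
$W_4$. Each has length at least $s/4$ and at most $\lambda(W)-s/4+2t<\lambda(W)$.

Starting from $C$, split until all closed walks have length at most $s$, and let
$\Lambda$ be their total length. Every walk created has length at least $s/4$, so
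there were at most $4\Lambda/s$ splits. Each added at most $4t$ to the total length.
Thus $\Lambda\le\lambda(C)+16t\Lambda/s=\lambda(C)+\eps\Lambda/2$, and so
$\Lambda\le(1+\eps)\lambda(C)$.

For each final walk, the edges that it traverses an odd number of times form a
subgraph with even degrees. Decompose each of these subgraphs into cycles. These
cycles have length at most $s$ each and at most $\Lambda$ in total. Every edge of
$C$ lies on one of them, because a split preserves the parity of the total number of
traversals of each edge. Keep only the cycles that share an edge with $C$. Their
union is connected and contains $C$. By Lemma~\ref{lem:group},
$h(C)\le(\alpha+\eps)(1+\eps)\lambda(C)+2\le(\alpha+4\eps)\lambda(C)+2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:many}(ii)]
Fix a spanning tree $T^*$ of $H=(V,F\cup\OPT)$. Select each of the $\mu$ edges of $H$
outside $T^*$ independently with probability $1/2$. Let $Y$ be the symmetric
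difference of the fundamental cycles of the selected edges, regarded as a subgraph
without isolated vertices. Since $H$ has no bridge, each of its edges lies on some
fundamental cycle, and so belongs to $Y$ with probability exactly $1/2$. In
particular, each vertex belongs to $Y$ with probability at least $1/2$.

All degrees of $Y$ are even, so $Y$ decomposes into edge-disjoint cycles. Each of
them contains a selected edge, so their expected number is at most $\mu/2$. Summing
Lemma~\ref{lem:split} over these cycles and taking expectations gives
\[
\frac{f(K)}2\le\mathbb E\big[h(Y)\big]
\le(\alpha+4\eps)\,\frac{\opt}2+2\cdot\frac{\mu}2 .\qedhere
\]
\end{proof}

The random choice occurs only in this analysis; the algorithm is deterministic. This
completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{BDS22}

\bibitem[AM26]{AM26}
Morteza Alimi and Tobias M\"omke.
A $3/2$-approximation for matching augmentation relative to the cut LP.
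arXiv:2612.37593, 2026.

\bibitem[BDS22]{BDS22}
\'Etienne Bamas, Marina Drygala, and Ola Svensson.
A simple LP-based approximation algorithm for the matching augmentation problem.
In \emph{IPCO}, 2022.

\bibitem[BS24]{BS24}
Eli Berger and Paul Seymour.
Bounded-diameter tree-decompositions.
\emph{Combinatorica}, 44, 2024.

\bibitem[CN13]{CN13}
Nachshon Cohen and Zeev Nutov.
A $(1+\ln 2)$-approximation algorithm for minimum-cost 2-edge-connectivity
augmentation of trees with constant radius.
\emph{Theor. Comput. Sci.}, 489--490:67--74, 2013.

\bibitem[CTZ21]{CTZ21}
Federica Cecchetto, Vera Traub, and Rico Zenklusen.
Bridging the gap between tree and connectivity augmentation: unified and stronger
approaches.
In \emph{STOC}, pages 370--383, 2021.

\bibitem[Gav74]{G74}
F\u{a}nic\u{a} Gavril.
The intersection graphs of subtrees in trees are exactly the chordal graphs.
\emph{J. Combin. Theory Ser. B}, 16:47--56, 1974.

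\bibitem[GJT22]{GJT22}
Fabrizio Grandoni, Afrouz Jabal Ameli, and Vera Traub.
Breaching the 2-approximation barrier for the forest augmentation problem.
In \emph{STOC}, 2022. arXiv:2112.11799.

\bibitem[HK26]{HK26}
Felix Hommelsheim and Joel Kollenberg.
Breaking the factor-two barrier for bounded-cost weighted two-edge-connected
spanning subgraph.
arXiv:2612.07810, 2026.

\bibitem[Hom25]{H25}
Felix Hommelsheim.
Improved approximation algorithms for path and forest augmentation via a novel
relaxation.
arXiv:2505.15324, 2025.

\bibitem[Jai01]{J01}
Kamal Jain.
A factor 2 approximation algorithm for the generalized Steiner network problem.
\emph{Combinatorica}, 21(1):39--60, 2001.

\bibitem[KV94]{KV94}
Samir Khuller and Uzi Vishkin.
Biconnectivity approximations and graph carvings.
\emph{J. ACM}, 41(2):214--235, 1994.

\bibitem[Sch03]{S03}
Alexander Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
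Springer, 2003.

\bibitem[TZ21]{TZ21}
Vera Traub and Rico Zenklusen.
A better-than-2 approximation for weighted tree augmentation.
In \emph{FOCS}, pages 1--12, 2021.

\bibitem[TZ22]{TZ22}
Vera Traub and Rico Zenklusen.
Local search for weighted tree augmentation and Steiner tree.
In \emph{SODA}, pages 3253--3272, 2022.

\bibitem[Zel96]{Z96}
Alexander Zelikovsky.
Better approximation bounds for the network and Euclidean Steiner tree problems.
Technical Report CS-96-06, University of Virginia, 1996.

\end{thebibliography}

\appendix

\section{From 1.9973 to 1.995}\label{sec:better}

This appendix is not needed for Theorem~\ref{thm:main}. Lemmas~\ref{lem:few}
and~\ref{lem:many} hold for all $\alpha\in[1,2]$ at once. We can therefore lower
$\alpha$ gradually, so that the most profitable steps come first, as in a relative
greedy algorithm.

\begin{theorem}
FAP can be approximated within a factor of $1.995$ in deterministic polynomial time.
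\end{theorem}
\begin{proof}
Let $\alpha_j:=1.01^j$. From each of $K_1$ and $K_2$, run the local search with
$\alpha_{10},\alpha_9,\dots,\alpha_0$ in turn, each stage continuing from the result
of the previous one. Complete both final sets and return the smaller solution.

By \eqref{eq:balance}, we can choose $i$ with $x_i\le\frac89\opt$. Put $c:=0$ if
$i=1$ and $c:=2\mu$ if $i=2$. In the run from $K_i$, let $B_j$ be the set at the end
of the stage with parameter $\alpha_j$, and define
\[
\psi_j:=c+\frac{\Phi_{\alpha_j}(B_j)-c}{\alpha_j}
=c+|B_j|+\frac{f(B_j)-c}{\alpha_j}.
\]
The solution has size at most $|B_0|+f(B_0)=\psi_0$. Part~(i) of the relevant lemma
gives
\[
\psi_{10}\le\frac{(2+4\eps)\,\opt+(\alpha_{10}-1)x_i}{\alpha_{10}}
\le\Big(\frac89+\frac{10}{9\alpha_{10}}+4\eps\Big)\opt .
\]
For $1\le j\le 10$ we have
$\Phi_{\alpha_{j-1}}(B_{j-1})\le\Phi_{\alpha_{j-1}}(B_j)$. Since $B_j$ is
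$\alpha_j$-stable, part~(ii) gives
\[
\psi_{j-1}-\psi_j
\le\Big(\frac1{\alpha_{j-1}}-\frac1{\alpha_j}\Big)\big(f(B_j)-c\big)
\le\frac{0.01}{\alpha_j}\,(\alpha_j+4\eps)\,\opt
\le0.01\,(1+4\eps)\,\opt .
\]
Hence $\psi_0/\opt\le\frac89+\frac{10}{9\cdot1.01^{10}}+0.1+5\eps<1.995$.
\end{proof}

\end{document}
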